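\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\newcommand{\p}{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem.}\ }

\newcommand{\Db}{\mathbf{D}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Cpl}{\mathrm{Cpl}}
\newcommand{\rSet}{\mathrm{rPsh}(\Delta)}
\newcommand{\tSet}{\mathrm{tPsh}(\Delta)}
\newcommand{\io}{(\infty,\omega)}
\newcommand{\iun}{(\infty,1)}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Map}{Map}
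\DeclareMathOperator{\Cone}{Cone}

\title{Complicial models of flagged $\io$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loubaton proved that saturated complicial sets are Quillen equivalent to complete Segal $\Theta$-spaces. We remove saturation on one side and completeness on the other. The expected statement is false: for $1\le n\le\omega$, Verity's non-saturated $n$-complicial sets do not model Segal $\Theta_n$-spaces. We show that they model exactly those whose unit maps are monomorphisms. We also refine thinness into a rank function, and prove that the resulting ranked complicial sets model all Segal $\Theta$-spaces. Loubaton's theorem is recovered as the complete case, and a form of the Street--Roberts conjecture as the set-valued case.

\medskip\noindent\textbf{Keywords.} Complicial sets, flagged $(\infty,n)$-categories, Segal $\Theta$-spaces, Street nerve, orientals.
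\end{abstract}

\section*{Introduction}

Two theorems say that a higher category can be recovered from its Street nerve. The first is the Street--Roberts conjecture \cite{Str87}, proved by Verity \cite{VerMem}. It describes strict $\omega$-categories as stratified simplicial sets in which certain horns have unique fillers. The second is the main result of Loubaton's thesis \cite[section 3.4]{Lou}, whose case $n=2$ is due to Gagna, Harpaz and Lanari \cite{GHL}. It identifies the homotopy theory of saturated $n$-complicial sets with that of Rezk's complete Segal $\Theta_n$-spaces \cite{Rezk}, for $n\le\omega$.

Neither statement contains the other, since a strict $\omega$-category is complete only when it is gaunt. Their common ground is the theory of Segal $\Theta$-spaces with no completeness condition, which Ayala and Francis \cite{AF} describe as \emph{flagged} higher categories. On the simplicial side, Verity's original model structure \cite{VerI} has no saturation condition. One therefore expects these two theories to agree.

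We will see that they do not. Thinness records that a cell is an identity, and records it as a property. In a flagged category, a cell can be an identity in several ways. The purpose of this paper is to determine what Verity's structure does model, and to give a complicial model of all flagged categories.

\subsection*{A brief definition of ranked complicial sets}

A \emph{ranked simplicial set} is a simplicial set together with an integer $0\le\rk x\le\dim x$ for each simplex $x$, which simplicial operators do not increase. One should think of $\rk x$ as the largest dimension of a non-identity cell in the diagram $x$. A simplex is \emph{thin} if $\rk x<\dim x$.

A \emph{ranked complicial set} is a ranked simplicial set satisfying one family of axioms. Let $0\le r<m$, and consider a $k$-th horn of dimension $m$ whose simplices have rank at most $r$, and whose faces containing $\{k-1,k,k+1\}\cap[m]$ are thin. Then this horn has a filler of rank at most $r$.

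If all ranks are $0$, this is a Kan complex. If all ranks are at most $1$, it is a quasi-category with a Kan subcomplex containing every vertex. In general the case $r=m-1$ is Verity's horn filling axiom, and the cases $r<m-1$ replace his thinness extensions.

\subsection*{Overview of the paper}

\paragraph{Sections \ref{sec:prelim} and \ref{sec:ranked}.}
After some recollections, we construct a model structure whose fibrant objects are the ranked complicial sets. We describe its $\iun$-category by filtered simplicial spaces with contractible spaces of horn fillers, which we call \emph{complicial flags}.

\paragraph{Section \ref{sec:cones}.}
This section contains the combinatorics. Theorem \ref{theo:cone} states that the Street nerve preserves mapping cones of augmented directed complexes. In the stratified setting, instances of this are due to Maehara for orientals \cite{Mae}, to Gagna, Ozornova and Rovelli for cones \cite{GOR}, and to Ozornova and Rovelli for wedges and suspensions \cite{ORpush,ORadj}. As in those works, the proof pairs each missing simplex with a thin filler. Proposition \ref{prop:fold} then folds a simplex onto a globe, in the spirit of \cite{ABS}. It takes over the role of the globular criterion for weak equivalences of \cite[section 2.4]{Lou}.

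\paragraph{Section \ref{sec:main}.}
Here we prove the main comparison.

\begin{itheorem}[\ref{theo:main}]
The Street nerve induces a Quillen equivalence between Segal $\Theta$-spaces and ranked complicial sets. For every $n$, Segal $\Theta_n$-spaces correspond to the objects of rank at most $n$.
\end{itheorem}

The idea of comparing two functors through the Street nerve, and testing on globes, is Loubaton's. We do not use his theorem, nor Verity's theorem on strict complicial sets. Our main external input is Campion's pasting theorem \cite{Cam}. Gepner and Heine \cite{GH} have given a different presentation of flagged categories, as sheaves on the full subcategory of orientals. It uses all $\omega$-functors between orientals, whereas we only use simplicial operators and horns.

\paragraph{Section \ref{sec:verity}.}
In this text, complicial sets are \emph{not} assumed to be saturated. Call a Segal $\Theta_n$-space $C$ \emph{separated} if its unit maps $C(\Db_m)\to C(\Db_{m+1})$ are monomorphisms of spaces. Both strict and complete objects are separated.

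\begin{itheorem}[\ref{theo:verity}]
Let $n\le\omega$. The Ozornova--Rovelli adjunction is a Quillen equivalence between separated Segal $\Theta_n$-spaces and Verity's $n$-complicial sets.
\end{itheorem}

Under this equivalence, completeness corresponds to saturation (corollary \ref{cor:sat}), which gives back Loubaton's theorem. The separation condition cannot be dropped:

\begin{itheorem}[\ref{theo:no}]
Let $1\le n\le\omega$. The $\iun$-category of Verity's $n$-complicial sets is not equivalent, by any functor, to that of Segal $\Theta_n$-spaces.
\end{itheorem}

The revised version of \cite{Lou2} states that non-saturated $n$-complicial sets model ``non-complete $(\infty,n)$-categories''. If this term has its usual meaning of Segal $\Theta_n$-spaces, theorem \ref{theo:no} shows that the statement must be amended, and theorem \ref{theo:verity} gives the amendment. The saturated statement is not affected.

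\section{Preliminaries}\label{sec:prelim}

\subsection{Flagged $\io$-categories}

\p\label{para:trivial}
Let $\Theta$ be Joyal's category and $\Db_m$ the $m$-globe. We denote by $\Seg$ the $\iun$-category of presheaves of spaces on $\Theta$ that are local with respect to the spine inclusions. Its set-valued objects are the strict $\omega$-categories \cite{Ber}. We write $C_m:=C(\Db_m)$.

For $m>0$, an $m$-cell is \emph{trivial} if its component lies in the image of the unit map $C_{m-1}\to C_m$. The Segal conditions imply the two following facts.
\begin{enumerate}
\item Trivial $m$-cells are stable under $\circ_{m-1}$ and under whiskering by cells of lower dimension.
\item The $\circ_{m-1}$-composition with a trivial $m$-cell is an equivalence between the relevant iterated hom objects, and hence between spaces of cells with prescribed boundary.
\end{enumerate}

\p
Let $\Nbar:=\mathbb N\cup\{\omega\}$. For $r\in\Nbar$, let $\Seg_r\subset\Seg$ consist of the objects such that $C_m\to C_{m+1}$ is an equivalence for $m\ge r$. This is the $\iun$-category of Segal $\Theta_r$-spaces, and it is generated under colimits by $\Theta_r$. The inclusion has a left adjoint $\tau^i_r$ and a right adjoint $\tau_r$, with $(\tau_rC)_m=C_{\min(m,r)}$.

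An object $C$ is \emph{separated} if every unit map is a monomorphism. Equivalently, every $\tau_rC\to C$ is a monomorphism, or again $C$ is local with respect to the maps $\Db_m\amalg_{\Db_{m+1}}\Db_m\to\Db_m$. It is \emph{complete} if it is separated and if every cell having a left and a right inverse, up to homotopy, is trivial. This is a reformulation of Rezk's condition.

\subsection{Steiner theory and orientals}

\p
We follow \cite{Ste}. By a \emph{complex} we mean a non-negatively graded chain complex $A$ of free abelian groups with a chosen basis, such that the map $e:A_0\to\Zb$ sending each basis element to $1$ is an augmentation. A chain is \emph{positive} if its coefficients are non-negative. Morphisms are augmented chain maps preserving positive chains. A complex is \emph{sharp} if it has no nonzero positive cycle in positive degree.

The strict $\omega$-category $\nu A$ has for $i$-cells the tables $(x_j^-,x_j^+)_{j\le i}$ of positive chains with $\partial x_j^\pm=x_{j-1}^+-x_{j-1}^-$, $e(x_0^\pm)=1$ and $x_i^-=x_i^+$. The last chain is the \emph{top chain}; it vanishes exactly when the cell is a unit. In a $\circ_j$-composite, the chains of degree greater than $j$ are added.

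Negating the differential gives the full dual $A^\circ$. The suspension $[A,1]$ has two vertices $0,1$, and a generator $[a]$ of degree $|a|+1$ for each generator $a$, with $\partial[a]=1-0$ if $|a|=0$ and $\partial[a]=[\partial a]$ otherwise. The objects of $\Theta$ are built from the point by the operation $[\theta,1]\vee\theta'$, and they are the images under $\nu$ of the complexes built from $\Zb$ in the same way \cite{Ste2}. They are stable under the full duality.

\p\label{para:orientals}
For $K\subset\Delta[m]$, let $\lambda K$ be the normalized chain complex and $O_K:=\nu\lambda K$. We set $O_m:=O_{\Delta[m]}$ and $\partial O_m:=O_{\partial\Delta[m]}$. Morphisms $O_m\to\nu A$ correspond to morphisms $\lambda\Delta[m]\to A$.

The $\omega$-category $O_K$ is freely generated by one \emph{atom} $\at\sigma$ for each face $\sigma$ of $K$. The chain $\at{[m]}_j^{+}$ (resp.\ $\at{[m]}_j^{-}$) is the sum of the faces obtained by deleting $m-j$ vertices $i_1<i_2<\cdots$ of alternating parities, with $i_1$ even (resp.\ odd); see \cite[example 3.8]{Ste}. As in any free $\omega$-category \cite{Poly}, a non-unit $i$-cell is a $\circ_{i-1}$-composite of whiskered atoms, one for each face of its top chain.

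\begin{theorem}[Campion]\label{theo:pasting}
Let $K\subset\Delta[m]$. The pushout of strict $\omega$-categories which builds $O_{\mathrm{sk}_dK}$ from $O_{\mathrm{sk}_{d-1}K}$, by attaching one copy of $\partial\Db_d\to\Db_d$ for each atom of dimension $d$, is also a pushout in $\Seg$.
\end{theorem}
\begin{proof}
This is a special case of \cite[theorem B]{Cam}, which is proved there for flagged categories. It is also covered by the theorem on semi-simplicial sets of \cite{Cha}.
\end{proof}

\p
Let $m\ge1$ and $k\in[m]$. A face of $\Delta[m]$ is \emph{$k$-admissible} if it contains $\{k-1,k,k+1\}\cap[m]$. Write $d_k$ for the face omitting $k$. It occurs in exactly one of the source and the target of $\at{[m]}$. We call this $(m-1)$-cell $x$ the \emph{side of $d_k$}. By paragraph \ref{para:orientals}, we can write $x=y_{m-1}$, where
\begin{equation}\label{eq:context}
y_0=\at{d_k},\qquad y_i=a_i\circ_{i-1}y_{i-1}\circ_{i-1}b_i,
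\end{equation}
and $a_i,b_i$ are $i$-cells. The next lemma is the mechanism behind Street's fillers for nerves \cite{Str88}.

\begin{lemma}\label{lemma:whiskers}
In any such expression, the top chains of $a_i$ and $b_i$ are sums of $k$-admissible faces.
\end{lemma}
\begin{proof}
Let $\{p,p+1\}\subset[m]$ contain $k$, and let $s:O_m\to O_{m-1}$ be the degeneracy identifying $p$ and $p+1$. We have $s\at{d_k}=\at{[m-1]}$.

We also have $s(x)=\at{[m-1]}$. Indeed, a face survives under $s$ if and only if its set $I$ of deleted vertices meets $\{p,p+1\}$. Remove from $I$ the last element of $I\cap\{p,p+1\}$ and lower the following elements by one. This is a bijection from such alternating sets to the alternating subsets of $[m-1]$ with the same initial parity, because exactly one of $p,p+1$ can be put back.

Suppose that $s(y_i)=s\at{d_k}$. The chains of degree $i$ of $y_i$ are those of $\at{d_k}$, plus the top chains of $a_i$ and $b_i$. By positivity, $s$ kills every face of these top chains. Hence $s(a_i)$ and $s(b_i)$ are units, and $s(y_{i-1})=s(y_i)$. By decreasing induction on $i$, all the faces in question contain $p$ and $p+1$. This holds for each choice of $p$, which concludes the proof.
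\end{proof}

\section{Study of the ranked model}\label{sec:ranked}

\subsection{Model structure on ranked simplicial sets}

\p
Let $\rSet$ be the category of ranked simplicial sets, with the simplicial maps that do not increase the rank. The simplices of rank at most $r$ of $K$ form a simplicial subset $K^r$ containing the $r$-skeleton. This identifies $\rSet$ with a reflective subcategory of the functors $\Delta^{op}\times\Nbar\to\mathrm{Set}$, closed under filtered colimits. It is therefore locally presentable. In a product, the rank is the maximum of the two ranks.

A simplicial set is regarded as ranked by giving each non-degenerate simplex its dimension as rank. We denote by $\tau^i_rK$ the result of replacing $\rk$ by $\min(\rk,r)$, and we set $\Delta[m]_r:=\tau^i_r\Delta[m]$ and $I:=\Delta[1]_0$.

A \emph{cofibration} is an injective map preserving the rank. Cofibrations are generated by the inclusions $\tau^i_r\partial\Delta[m]\to\Delta[m]_r$, and every object is cofibrant.

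\p\label{para:horns}
Let $\Delta^k[m]$ be obtained from $\Delta[m]$ by lowering by one the rank of each $k$-admissible face. Let $\Lambda^k[m]$ be its $k$-th horn, with the induced rank. The \emph{ranked horn inclusions} are the maps
\[\tau^i_r\Lambda^k[m]\to\tau^i_r\Delta^k[m],\qquad 0\le k\le m,\quad 0\le r<m.\]
A map is \emph{anodyne} if it is a retract of a transfinite composite of pushouts of these. The ranked complicial sets are the objects with the right lifting property against them.

We will use the following criterion freely. Let $K\to K'$ be a cofibration adding exactly two non-degenerate simplices, $z$ and $d_kz$, with the other faces of $z$ in $K$. If the $k$-admissible faces of $z$ are thin and $\rk z=\rk d_kz$, then $K\to K'$ is a pushout of a ranked horn inclusion. We then say that $z$ is \emph{attached at the vertex $k$}.

\begin{lemma}\label{lemma:cylinder}
The pushout-product of a cofibration with $\{\epsilon\}\to I$ is anodyne, for $\epsilon=0,1$. The pushout-product of an anodyne map with $\partial I\to I$ is anodyne.
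\end{lemma}
\begin{proof}
It suffices to treat the generators. Write $i$ and $i'$ for the vertices of $\Delta[m]\times\Delta[1]$ over $0$ and $1$, and set
\[P_i:=(0,\dots,i,i',\dots,m'),\qquad Q_i:=(0,\dots,i,(i+1)',\dots,m').\]
The rank of a simplex is that of its projection to the first factor. In particular, a simplex containing both $i$ and $i'$ is thin.

For $\tau^i_r\partial\Delta[m]\to\Delta[m]_r$ and $\epsilon=0$, all the missing simplices have the same rank. We attach $P_m,\dots,P_0$ in this order, $P_i$ at the vertex $i$, which also adds $Q_{i-1}$. The case $\epsilon=1$ follows by reversing all orders.

For a ranked horn inclusion, we may assume by the same symmetry that $k>0$. The missing simplices project onto $[m]$ or $d_k$, so they all have rank $r$. We first attach the $Q_i$ with $0\le i<m$ and $i\ne k-1$, at their vertex over $k$. We then attach $P_k$ at the vertex $k$, which adds $Q_{k-1}$. Finally we attach the $P_i$ with $i\neq k$, at their vertex over $k$. In the first and last steps, admissible faces project onto $k$-admissible faces and are therefore thin.
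\end{proof}

\begin{theorem}\label{theo:model}
There is a combinatorial model structure on $\rSet$, with the above cofibrations, whose fibrant objects are the ranked complicial sets. Anodyne maps are weak equivalences. A functor from $\rSet$ to an $\iun$-category which inverts anodyne maps inverts all weak equivalences.
\end{theorem}
\begin{proof}
We use Olschok's extension of Cisinski's theorem \cite[theorem 3.16 and lemma 3.30]{Ols}. Its input is a locally presentable category, a set of generating cofibrations for which all objects are cofibrant, a set $S$ of cofibrations, and a left adjoint cylinder functor such that cofibrations are stable under pushout-product with the end and boundary inclusions. Let $\Lambda$ be the smallest class which contains $S$ and the pushout-products of generating cofibrations with end inclusions, and which is closed under pushout-product with the boundary inclusion. The output is a combinatorial model structure, with this cylinder, in which $\Lambda$ consists of acyclic cofibrations and detects the fibrant objects.

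We take the cylinder $-\times I$ and the ranked horn inclusions for $S$. By lemma \ref{lemma:cylinder}, the class $\Lambda$ consists of anodyne maps, whence the first two assertions.

A functor inverting anodyne maps inverts $K\times I\to K$, and hence all homotopy equivalences. Every object has a functorial anodyne map to a fibrant one, and weak equivalences between fibrant objects are homotopy equivalences. This gives the last assertion.
\end{proof}

\subsection{Complicial flags}

\p\label{para:flags}
Let $\Fil$ be the $\iun$-category of functors from $\Delta^{op}\times\Nbar$ to spaces. Its objects are sequences $X^0\to X^1\to\dots\to X^\omega$ of simplicial spaces. For a simplicial set $K$, let $K\at r$ be equal to $K$ at the levels $\ge r$ and empty below. The representable objects are the $\Delta[m]\at r$.

A \emph{complicial flag} is an object of $\Fil$ which is local with respect to
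\begin{enumerate}
\item[(i)] the maps $\Delta[m]\at s\to\Delta[m]\at r$ for $m\le r\le s$,
\item[(ii)] the ranked horn inclusions.
\end{enumerate}
We denote by $\Cpl$ the resulting localization of $\Fil$.

Inverting the maps (i) inverts $K\at s\to K\at r$ whenever $\dim K\le r\le s$, by induction on the cells of $K$. It therefore inverts $\Delta[m]\at r\to\Delta[m]_r$. Indeed, this map is a composite of pushouts of the maps $\partial\Delta[p]\at p\cup\Delta[p]\at r\to\Delta[p]\at p$ with $p<r$.

\begin{prop}\label{prop:flags}
The functor $\rSet\to\Cpl$ identifies $\Cpl$ with the $\iun$-category of the model structure of theorem \ref{theo:model}.
\end{prop}
\begin{proof}
Denote this $\iun$-category by $\mathcal M$. Coproducts, pushouts along cofibrations and transfinite composites are computed levelwise in $\rSet$, so they are preserved by the functor to $\Fil$. The functor to $\Cpl$ then inverts anodyne maps, and by theorem \ref{theo:model} it induces $\gamma:\mathcal M\to\Cpl$. As $\gamma$ preserves coproducts and pushouts, it preserves colimits.

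Let $\delta:\Fil\to\mathcal M$ be the colimit preserving functor sending $\Delta[m]\at r$ to $\Delta[m]_r$, and let $\delta_0$ be its strict analogue, from set-valued functors to $\rSet$. There is a natural map $\delta X\to\delta_0X$. As $\delta_0$ sends the maps $\partial\Delta[m]\at r\to\Delta[m]\at r$ to cofibrations, an induction on dimension shows that this is an equivalence when $X$ is a cell complex on these maps. A ranked simplicial set $K$ is such a complex, with one cell for each non-degenerate simplex, and $\delta_0K=K$.

It follows that $\delta$ inverts the maps (i) and (ii), and that $\delta\gamma\simeq id$. The equivalences $\Delta[m]\at r\to\Delta[m]_r$ give $id\simeq\gamma\delta$ on representables, and hence everywhere.
\end{proof}

\p\label{para:trunc}
The formula $(\tau_rX)^s:=X^{\min(r,s)}$ defines an idempotent comonad on $\Fil$. Its left adjoint $\tau^i_r$ replaces $X^s$ by $X^\omega$ for $s\ge r$, and extends the operation already defined on $\rSet$. It sends each of the maps (i) and (ii) to a map of the same kind, or to an identity. The adjunction thus descends to $\Cpl$. The full subcategory $\Cpl_r$ of objects such that $\tau_rX\simeq X$ is then coreflective, hence closed under colimits, and reflective with reflection $\tau^i_r$. Its objects are those represented by ranked simplicial sets of rank at most $r$.

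\subsection{Cone and suspension}

\p
The \emph{cone} $[0]\star K$ of a ranked simplicial set is the join with a new initial vertex $c$, where $\rk(c\star x):=\rk x+1$. For $f:K\to Y$, we set
\[\Cone(f):=Y\amalg_K([0]\star K),\qquad \Sigma K:=\Cone(K\to\Delta[0]).\]

\begin{lemma}\label{lemma:cone}
The cone and the suspension induce pushout preserving endofunctors of $\Cpl$. Consequently, $\Cone(f)$ is invariant under weak equivalences of arrows.
\end{lemma}
\begin{proof}
The formula $([0]\star X)^r:=X^r\amalg_{X^{r-1}}(\Delta[0]\star X^{r-1})$, with $X^{-1}:=\emptyset$ and $\omega-1:=\omega$, extends the cone to a colimit preserving functor from $\Fil$ to pointed objects of $\Fil$. We check that it sends the maps (i) and (ii) to equivalences of $\Cpl$.

The cone of $\Delta[m]\at r$ is the pushout of
\[\Delta[0]\at0\amalg\Delta[m]\at r\leftarrow(\Delta[0]\amalg\Delta[m])\at{r+1}\to\Delta[m+1]\at{r+1},\]
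which settles (i). For a ranked horn inclusion $K\to K'$, the map $[0]\star K\to([0]\star K)\cup K'$ is a pushout of it. The two remaining simplices of $[0]\star K'$ have rank $r+1$, and the larger one is attached at the vertex $k$ of $K'$. The assertions on $\Sigma$ and $\Cone(f)$ follow, as $K\to[0]\star K$ is a cofibration.
\end{proof}

\section{Cones and globes}\label{sec:cones}

\subsection{The nerve of a mapping cone}

\p
The \emph{ranked Street nerve} $\N A$ of a complex has for $m$-simplices the morphisms $x:\lambda\Delta[m]\to A$. The rank of $x$ is the largest dimension of a face on which it does not vanish. Thus $(\N A)^r$ is the Street nerve of $\tau_r\nu A$, and we also write $\N(\nu A)$ for $\N A$. A simplex is degenerate at the edge $(i,i+1)$ if and only if it vanishes on all faces containing $i$ and $i+1$.

Let $f:A'\to A$ be a morphism of complexes. Add to $A'$ a generator $1$ in degree $-1$, with $\partial a:=e(a)1$ for $|a|=0$. The complex $\Cone(f)$ is obtained from $A$ by adding a generator $c\cdot a$ of degree $|a|+1$ for each generator $a$ of this extended complex. The element $c:=c\cdot1$ is a vertex, and for $|a|\ge0$,
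\[\partial(c\cdot a):=f(a)-c\cdot\partial a .\]
If $A$ and $A'$ are sharp, so is $\Cone(f)$. There is a natural cofibration $\Cone(\N f)\to\N\Cone(f)$. This subsection is devoted to the following result.

\begin{theorem}\label{theo:cone}
If $A$ and $A'$ are sharp, the map $\Cone(\N f)\to\N\Cone(f)$ is anodyne.
\end{theorem}

\p\label{para:defect}
We write faces as increasing words, and $|\tau|$ for the length of a word. The boundary of a one-letter word is the empty word, whose boundary is zero.

Let $x$ be an $m$-simplex of $\N\Cone(f)$, and write $x(\sigma)=c\cdot\beta(\sigma)+\alpha(\sigma)$ with $\alpha(\sigma)\in A$. On faces of positive dimension we have $\beta\partial=-\partial\beta$ and $\alpha\partial=\partial\alpha+f\beta$. By positivity, the vertices sent to $c$ form an initial segment $[0,u]$. By sharpness and induction on dimension, $\beta$ vanishes on the faces contained in $(u,m]$, and $x$ vanishes on the faces of positive dimension contained in $[0,u]$. If no vertex is sent to $c$, then $x$ lies in $\N A$. We assume from now on that $u\ge0$.

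For $\sigma\subset(u,m]$, set $y(\sigma):=\beta(u\sigma)$. If $u<m$, this defines a simplex $y$ of $\N A'$. For $\tau\subset[0,u]$, set
\[P(\tau;\sigma):=\begin{cases}fy(\sigma)&\text{if }\tau=\emptyset,\\ c\cdot y(\sigma)&\text{if }|\tau|=1,\\0&\text{if }|\tau|\ge2.\end{cases}\]
These are the values on $\tau\sigma$ of the simplex of $\Cone(\N f)$ determined by $u$ and $y$. From now on $\tau$ denotes a word of $[0,u)$, possibly empty. The \emph{defect} of $x$ is
\[D(\tau;\sigma):=x(\tau u\sigma)-P(\tau u;\sigma).\]
It equals $\alpha(u\sigma)$ if $\tau$ is empty and $x(\tau u\sigma)$ otherwise. It is thus positive, and $D(\tau;\emptyset)=0$.

Let $i>u$ and $\sigma\subset(i,m]$. Applying $x$ to the identity
\[\partial(\tau ui\sigma)=(\partial\tau)ui\sigma+(-1)^{|\tau|}\big(\tau i\sigma-\tau u\sigma+\tau ui\,\partial\sigma\big),\]
and keeping the component in $A$ when $\tau$ is empty, we get
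\begin{equation}\label{eq:key}
(-1)^{|\tau|}\big(\partial D(\tau;i\sigma)-D(\partial\tau;i\sigma)\big)-D(\tau;i\,\partial\sigma)
=x(\tau i\sigma)-D(\tau;\sigma)-P(\tau;i\sigma).
\end{equation}
The vertex $i$ is \emph{clean} if $D(\tau;i\sigma)=0$ for all $\tau$ and all $\sigma\subset(i,m]$. In this case \eqref{eq:key} becomes
\begin{equation}\label{eq:clean}
x(\tau i\sigma)=D(\tau;\sigma)+P(\tau;i\sigma).
\end{equation}
Hence $x$ lies in $\Cone(\N f)$ if and only if all vertices of $(u,m]$ are clean.

If this is not the case, the \emph{level} of $x$ is the first vertex $j>u$ which is not clean. We then say that $x$ is \emph{upper} if $j-1>u$ and $x$ vanishes on every face containing $j-1$, $j$ and a vertex of $[u,j-1)$. Otherwise $x$ is \emph{lower}.

\p
Let $x$ have level $j$. Insert a new vertex $*$ just before $j$. We define $x^+$ to be equal to $x$ on the faces avoiding $*$. On the other faces, with $\sigma\subset(j,m]$ and $\pi\subset[u,j)$, we set
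\begin{equation}\label{eq:plus}
\begin{aligned}
x^+(\tau{*}j\sigma)&:=D(\tau;j\sigma),\\
x^+(\tau\pi{*}j\sigma)&:=0&&\text{if }|\pi|\ge1,\\
x^+(\tau{*}\sigma)&:=D(\tau;\sigma)+P(\tau;j\sigma),\\
x^+(\tau i{*}\sigma)&:=x(\tau ij\sigma)-D(\tau;j\sigma)&&\text{if }u\le i<j,\\
x^+(\tau\pi{*}\sigma)&:=x(\tau\pi j\sigma)&&\text{if }|\pi|\ge2.
\end{aligned}
\end{equation}
The fourth value is $P(\tau u;j\sigma)$ if $i=u$. By \eqref{eq:clean}, it is $P(\tau;ij\sigma)$ if $i>u$.

\begin{lemma}\label{lemma:plus}
These formulas define an upper $(m+1)$-simplex of the same rank as $x$, whose level is the vertex following $*$.
\end{lemma}
\begin{proof}
Let $x'$ be the degenerate simplex in which $*$ repeats $j$. Define a map $H$ of degree $1$ by $H(\tau{*}\sigma):=(-1)^{|\tau|}D(\tau;j\sigma)$, and by zero on all other faces. Then $\partial H+H\partial$ takes the value $-D(\tau;j\sigma)$ on $\tau{*}j\sigma$ and $D(\tau;j\sigma)$ on $\tau i{*}\sigma$. On $\tau{*}\sigma$ it is the left side of \eqref{eq:key} for the vertex $j$, and it vanishes elsewhere. So $x^+=x'-\partial H-H\partial$ is an augmented chain map, and its values are positive.

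If a value in \eqref{eq:plus} is nonzero, then $x$ is nonzero on a face of at least the same dimension. As $x$ is a face of $x^+$, the ranks agree.

The last vertex sent to $c$ is still $u$. The second and fifth formulas show that the vertices of $(u,j)$ remain clean. The second and fourth show that $*$ is clean. The defects at $j$ are those of $x$. Finally, the second formula says that $x^+$ is upper.
\end{proof}

\begin{lemma}\label{lemma:bij}
The assignment $x\mapsto x^+$ is a bijection from non-degenerate lower simplices to non-degenerate upper simplices.
\end{lemma}
\begin{proof}
It is injective, since $x^+$ determines $*$ and hence $x$.

Let $w$ be upper of level $l$, let $k:=l-1$ and $x:=d_kw$. The level of $x$ is the vertex $l$, and we identify $*$ with $k$. Since $w(ukl\sigma)=0$, equation \eqref{eq:clean} for $w$ at the clean vertex $k$ gives $w(\tau kl\sigma)=D(\tau;l\sigma)$. So $w$ and $x^+$ agree on all faces containing $k$ and $l$, as well as on those avoiding $k$. Any other face has the form $\rho k\sigma$, and is the only such face in the boundary of $\rho kl\sigma$. Hence $w=x^+$.

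It remains to see that $x^+$ is non-degenerate if and only if $x$ is non-degenerate and lower. Since $j$ is not clean, $x^+$ is not degenerate at $(*,j)$. For the same reason, the positivity of the fourth formula with $i=j-1$ shows that $x$ is not degenerate at $(j-1,j)$.

Consider the edge $(j-1,*)$. If $j-1=u$, then $x^+$ is not degenerate there, and $x$ is lower. If $j-1>u$, the values of $x^+$ on faces containing this edge are $0$, the $P(\tau;(j-1)j\sigma)$, and the $x(\tau\pi j\sigma)$ with $j-1\in\pi$ and $|\pi|\ge2$. They all vanish if and only if $x$ is upper.

Every other edge between consecutive vertices is common to $x$ and $x^+$. If $x^+$ is degenerate at it, so is its face $x$. Conversely, suppose that $x$ is degenerate at it, and take a face in \eqref{eq:plus} containing this edge. Each term of its value is then either a $P$ whose first argument has length at least two, or is computed from a value of $x$ on a face containing this edge. So $x^+$ is degenerate at it.
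\end{proof}

\begin{proof}[Proof of theorem \ref{theo:cone}]
Order the non-degenerate lower simplices $x$ by the triples $(m,u,-j)$, lexicographically. This is a well-order on triples, since $u,j\le m$. We add the pairs $(x,x^+)$ in this order, attaching $x^+$ at the vertex $*$. By lemma \ref{lemma:bij} these pairs partition the missing non-degenerate simplices. By lemma \ref{lemma:plus} the conditions of paragraph \ref{para:horns} on ranks and thin faces hold. We have to check that any face $v$ of $x^+$, obtained by deleting a vertex $i\ne*$, is present at an earlier stage.

This is clear if $v$ lies in $\Cone(\N f)$ or is degenerate. If $v$ is non-degenerate and upper, it was added with a lower simplex of dimension $m-1$. Suppose then that $v$ is lower. If $i\le u$, then $v$ has fewer vertices sent to $c$. The case $u<i<j$ cannot occur, as $v$ would be upper. If $i\ge j$, the vertices of $(u,*]$ are clean in $v$, and $*$ is in position $j$, so the level of $v$ is greater than $j$. In each case the triple of $v$ is smaller than that of $x$.
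\end{proof}

\begin{cor}\label{cor:nerves}
\leavevmode
\begin{enumerate}
\item The maps $\Delta[m]\to\N O_m$ and $\partial\Delta[m]\to\N\partial O_m$ are weak equivalences.
\item The maps $\Sigma^m\Delta[0]\to\N\Db_m$ and $\Sigma^m\emptyset\to\N\partial\Db_m$ are weak equivalences.
\item For $\theta\in\Theta$, the object $\N\theta$ is the colimit in $\Cpl$ of the nerves of the globes of its spine.
\end{enumerate}
\end{cor}
\begin{proof}
The complexes $\lambda\Delta[m]$ and $\lambda\partial\Delta[m]$ are the mapping cones of the identity of $\lambda\Delta[m-1]$ and of $\lambda\partial\Delta[m-1]\to\lambda\Delta[m-1]$. The same holds for the simplicial sets. So (1) follows by induction from theorem \ref{theo:cone} and lemma \ref{lemma:cone}.

The mapping cone of $A^\circ\to\Zb$ is $[A,1]$. For sharp $A$ we thus have a natural weak equivalence $\Sigma\N(A^\circ)\to\N[A,1]$, which gives (2).

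Similarly, $[\theta,1]\vee\theta'$ is the mapping cone of the constant map from $\theta^\circ$ to the initial vertex of $\theta'$. Hence $\N[\theta,1]\amalg_{\Delta[0]}\N\theta'\to\N([\theta,1]\vee\theta')$ is a weak equivalence. The spine of $[\theta,1]\vee\theta'$ is the wedge of the suspended spine of $\theta$ with the spine of $\theta'$. As $\Sigma$ preserves pushouts, (3) follows by induction on the number of generators.
\end{proof}

\subsection{Folding a simplex onto a globe}

\begin{prop}\label{prop:fold}
In $\Cpl$, the map $\partial\Delta[m]\to\Delta[m]$ is a pushout of $\Sigma^m\emptyset\to\Sigma^m\Delta[0]$.
\end{prop}

For a monotone map $f:[n]\to[n]$, let $M(f)$ be the mapping cone of $f:\Delta[n]\to\Delta[n]$, and $\partial M(f)$ that of its restriction to $\partial\Delta[n]$.

\begin{lemma}\label{lemma:move}
Let $0\le k<n$, and let $h:[n+1]\to[n]$ be monotone, with $h(0)=\dots=h(k)$ and $h(k+1)=h(k+2)$. Set $f:=hd^{k+1}$ and $g:=hd^k$. In $\Cpl$, the map $\partial M(f)\to M(f)$ is a pushout of $\partial M(g)\to M(g)$.
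\end{lemma}
\begin{proof}
Let $E$ be the mapping cone of $h$, in which we lower by one the rank of each face containing $c$, $k$ and $k+1$. It contains $M(f)$ and $M(g)$. Set $\rho:=[n+1]\setminus\{k,k+1\}$. For $\sigma\subset\rho$, let $z_\sigma$ be the face with vertices $\sigma\cup\{c,k,k+1\}$.

The non-degenerate simplices of $E$ outside $M(f)$ are the $z_\sigma$ and their faces opposite to $k$, and in each pair the two ranks agree. Consider a face of $z_\sigma$ containing $k$ and its two neighbours. If it contains $c$, it is thin by construction. If not, it contains two vertices of $[0,k]$, and is degenerate in $E$. We can therefore attach the $z_\sigma$ at $k$, by increasing size of $\sigma$. So $M(f)\to E$ is anodyne. Using only the $\sigma\ne\rho$, we get an anodyne map $\partial M(f)\to E_0$, where $E_0$ contains $\partial M(g)$.

Now $E$ is obtained from $E_0\amalg_{\partial M(g)}M(g)$ by adding $z_\rho$ and its face opposite to $k+1$, which have the same rank. A face containing $k$, $k+1$ and $k+2$ is thin by construction if it contains $c$, and degenerate otherwise. So $z_\rho$ is attached at $k+1$. Hence $E_0\to E$, which is equivalent to $\partial M(f)\to M(f)$, is a pushout of $\partial M(g)\to M(g)$ in $\Cpl$.
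\end{proof}

\begin{proof}[Proof of proposition \ref{prop:fold}]
For $0\le k\le a<n$, let $f_{a,k}:[n]\to[n]$ send $i$ to $a$ if $i\le k$, and to $\max(i,a+1)$ otherwise. Inserting the value $a+1$ after the position $k$ gives a map $h$ as in lemma \ref{lemma:move}, with $f=f_{a,k}$. The corresponding $g$ is $f_{a,k-1}$ if $k>0$. If $k=0$, it is $f_{a+1,a+1}$, or the constant map at $n$ when $a+1=n$.

We can thus go from $f_{0,0}=id$ to the constant map. For the identity, $\partial M\to M$ is $\partial\Delta[n+1]\to\Delta[n+1]$. For the constant map, it is a pushout of $\Sigma\partial\Delta[n]\to\Sigma\Delta[n]$. As $\Sigma$ preserves pushouts, we conclude by induction on $m=n+1$, the case $m=0$ being trivial.
\end{proof}

\section{Ranked complicial sets as a model of flagged $\io$-categories}\label{sec:main}

\p
Let $\R:\Fil\to\Seg$ be the colimit preserving functor sending $\Delta[m]\at r$ to $\tau^i_rO_m$. Its right adjoint is the \emph{Street nerve}, given by
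\[(\N C)^r_m=\Map(O_m,\tau_rC).\]
It extends the nerve of section \ref{sec:cones}. As $\N$ commutes with $\tau_r$, the functor $\R$ commutes with $\tau^i_r$.

We also consider the left adjoint $L$ from simplicial presheaves on $\Theta$ to $\rSet$ defined by $L(\theta\times\Delta[k]):=\N\theta\times\Delta[k]_0$. The model structure for Segal $\Theta$-spaces is the localization of the projective one at the spine inclusions.

\begin{theorem}\label{theo:main}
The Street nerve is an equivalence $\Seg\to\Cpl$, and it restricts to an equivalence $\Seg_n\to\Cpl_n$ for each $n$. It is the derived functor of $L$, which is a left Quillen equivalence from Segal $\Theta$-spaces to $\rSet$.
\end{theorem}

\subsection{The realization functor}

\begin{prop}\label{prop:R}
The functor $\R$ factors through $\Cpl$. Equivalently, $\N C$ is always a complicial flag.
\end{prop}
\begin{proof}
The maps (i) of paragraph \ref{para:flags} are inverted since $O_m$ is an $m$-category. Hence $\R\Delta[m]_r\simeq\tau^i_rO_m$. Theorem \ref{theo:pasting} and an induction on skeleta then give $\R K\simeq O_K$ for $K\subset\Delta[m]$.

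As $\R$ commutes with $\tau^i_r$, it remains to treat $\Lambda^k[m]\to\Delta^k[m]$. Let $\phi:\R\Lambda^k[m]\to C$ be a morphism. We show that its space of extensions to $\R\Delta^k[m]$ is contractible.

By theorem \ref{theo:pasting}, an extension to the face $d_k$ is an $(m-1)$-cell $g$ of $C$ with prescribed boundary. Let $X$ be the space of these cells. The top simplex has rank $m-1$, so adding it is a pushout of $\tau^i_{m-1}(\partial O_m\to O_m)$, and hence of the fold map $\partial\Db_m\to\Db_{m-1}$. Extending to it amounts to choosing a path, relative to the boundary, between the images of the two sides of $\at{[m]}$.

These images lie in a space $X'$ of $(m-1)$-cells with boundary prescribed by $\phi$. One of them does not depend on $g$. The other is $w(g)$, where $w:X\to X'$ is the successive composition with the cells $\phi(a_i)$ and $\phi(b_i)$ of \eqref{eq:context}. The space of extensions is thus a fiber of $w$.

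The morphism $\phi$ sends the atom of a thin face to a trivial cell. By lemma \ref{lemma:whiskers} and paragraph \ref{para:trivial}, the cells $\phi(a_i)$ and $\phi(b_i)$ are trivial, and $w$ is an equivalence. This concludes the proof.
\end{proof}

\begin{lemma}\label{lemma:counit}
The counit $\R\N A\to A$ is an equivalence when $A$ is $O_m$, $\partial O_m$, $\partial\Db_m$, or an object of $\Theta$.
\end{lemma}
\begin{proof}
For $O_m$ and $\partial O_m$, this follows from corollary \ref{cor:nerves}(1) and from $\R K\simeq O_K$.

The top simplex of $\Sigma^m\Delta[0]\subset\N\Db_m$ has rank $m$. It is thus a morphism $O_m\to\Db_m$ sending $\at{[m]}$ to the only non-unit $m$-cell. So $\Db_m$ is a retract of $O_m$, and the assertion holds for globes.

By corollary \ref{cor:nerves} and lemma \ref{lemma:cone}, the functor $\N:\Seg\to\Cpl$ preserves spine decompositions, as well as the pushouts $\partial\Db_{m+1}=\Db_m\amalg_{\partial\Db_m}\Db_m$. The remaining cases follow.
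\end{proof}

\subsection{The inverse functor}

\p
For fixed $K$, the functor $S\mapsto K\times\tau^i_0S$ is left Quillen for the Kan--Quillen model structure, by the first part of lemma \ref{lemma:cylinder}. So $L$ is left Quillen for the projective structure, and its derived functor is the extension by colimits of $\theta\mapsto\N\theta$. By corollary \ref{cor:nerves}(3), it inverts spine inclusions. We obtain a colimit preserving functor $L:\Seg\to\Cpl$.

Lemma \ref{lemma:counit} gives an equivalence $\R L\simeq id$. Let $\eta:L\to\N$ be the adjoint transformation. It is an equivalence on $\Theta$.

\begin{lemma}\label{lemma:eta}
The map $\eta:LO_m\to\N O_m$ is an equivalence.
\end{lemma}
\begin{proof}
Both functors preserve the pushouts defining $\partial\Db_m$, so $\eta$ is an equivalence on $\partial\Db_m$. We now proceed by induction on $m$. The object $\partial O_m$ is the colimit of the proper faces of $O_m$, and $\N$ preserves this colimit by corollary \ref{cor:nerves}(1). So $\eta$ is an equivalence on $\partial O_m$.

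By proposition \ref{prop:fold} and corollary \ref{cor:nerves}, there is a cocartesian square in $\Cpl$ exhibiting $\N\partial O_m\to\N O_m$ as a pushout of $\N\partial\Db_m\to\N\Db_m$. By lemma \ref{lemma:counit}, the functor $\N$ is fully faithful on these four objects. The square is therefore the nerve of a square $Q$ of $\Seg$, and $Q\simeq\R\N Q$ is cocartesian. Now $\eta:LQ\to\N Q$ is a map of cocartesian squares which is an equivalence on the first three corners. It is then an equivalence on the last one.
\end{proof}

\begin{lemma}\label{lemma:Ltrunc}
For $C\in\Seg$, the map $LC\to L\tau^i_rC$ exhibits its target as the reflection of $LC$ in $\Cpl_r$.
\end{lemma}
\begin{proof}
For $\theta\in\Theta_r$, the nerve $\N\theta$ has rank at most $r$. So $L$ sends $\Seg_r$ into $\Cpl_r$. It remains to see that the right adjoint of $L$ sends $\Cpl_r$ into $\Seg_r$. This means that $\tau^i_r$ inverts $\N\Db_m\to\N\Db_r$ for $m\ge r$.

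We have $\tau^i_r\Sigma^r=\Sigma^r\tau^i_0$. By corollary \ref{cor:nerves}(2), it thus suffices to show that $\tau^i_0\Sigma^{m-r}\Delta[0]\to\Delta[0]$ is a weak equivalence. This holds because the simplicial set $\Sigma^{m-r}\Delta[0]$ is weakly contractible, and $\tau^i_0$ is left Quillen on simplicial sets.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo:main}]
We know that $\R L\simeq id$, and we show that $L\R\simeq id$. As these functors preserve colimits, we have to identify the two functors $\Delta\times\Nbar^{op}\to\Cpl$ given by
\[\Phi_1([m],r):=\Delta[m]\at r,\qquad\Phi_2([m],r):=L\tau^i_rO_m .\]
For both, the map $\Phi([m],\omega)\to\Phi([m],r)$ is a reflection in $\Cpl_r$, by paragraph \ref{para:trunc} and lemma \ref{lemma:Ltrunc}.

A functor with this property is determined by $\Phi(-,\omega)$. Indeed, consider the full subcategory of $\Cpl\times\Nbar^{op}$ on the pairs $(X,r)$ with $X\in\Cpl_r$. It is a cocartesian fibration over $\Nbar^{op}$, whose cocartesian arrows are the reflections. Its cocartesian sections are determined by their value at the initial object $\omega$.

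Finally, corollary \ref{cor:nerves}(1) and lemma \ref{lemma:eta} give equivalences
\[\Delta[m]\at\omega\to\N O_m\leftarrow LO_m,\]
natural in $[m]$. So $\R$ and $L$ are inverse equivalences, and $\N\simeq L$ by adjunction. As $\N$ commutes with $\tau_n$, it identifies $\Seg_n$ with $\Cpl_n$.
\end{proof}

\p
Restricted to $0$-truncated objects, theorem \ref{theo:main} identifies strict $\omega$-categories with the ranked simplicial sets in which ranked horns have unique fillers. This is a form of the Street--Roberts conjecture.

The theorem also shows that the unit $\Delta[m]_r\to\N\tau^i_rO_m$ is an equivalence in $\Cpl$ for all $r$. The case $r=m-1$ is the analogue, for complicial flags, of a conjecture made in \cite{GH} for stratified simplicial spaces.

\section{The case of Verity's complicial sets}\label{sec:verity}

\subsection{Complicial sets as a model of separated $\io$-categories}

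\p
Let $\tSet$ be the category of stratified simplicial sets. Keeping only the thin simplices defines a functor $U:\rSet\to\tSet$. It has a left adjoint $J$ and a right adjoint $V$, and all three preserve the underlying simplicial set. In $JY$, a non-degenerate $m$-simplex has rank $m-1$ if it is thin, and $m$ otherwise. In $VY$, the rank of $y$ is the least $r$ such that all faces of $y$ of dimension greater than $r$, including $y$ itself, are thin. We have $UV=id$.

Verity's \emph{elementary anodyne extensions} are the images under $U$ of the maps $\Lambda^k[m]\to\Delta^k[m]$, together with the thinness extensions $T'\to T''$ for $m\ge2$. Here $T''$ is obtained from $U\Delta^k[m]$ by making all faces of codimension one thin, and $T'$ by doing so for all of them except $d_k$.

A \emph{complicial set} has the right lifting property against these maps. It is \emph{$n$-complicial} if moreover its simplices of dimension greater than $n$ are thin. By \cite{VerI}, for each $n\le\omega$ there is a model structure on $\tSet$ whose cofibrations are the monomorphisms, whose fibrant objects are the $n$-complicial sets, and in which elementary anodyne extensions are acyclic.

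The functor $UL$ sends $\theta\times\Delta[k]$ to the product of the stratified Street nerve of $\theta$ with the maximally stratified $\Delta[k]$. It is the left adjoint of \cite{ORadj}, which is the one appearing in Loubaton's theorem.

\begin{theorem}\label{theo:verity}
Let $n\le\omega$. Localize the projective model structure on simplicial presheaves on $\Theta_n$ so that the fibrant objects are the separated Segal $\Theta_n$-spaces. Then $UL$ is a left Quillen equivalence to the model structure for $n$-complicial sets.
\end{theorem}

We call a map of $\rSet$ a \emph{separated equivalence} if $\Map(\R(-),C)$ inverts it for every separated $C$.

\begin{lemma}\label{lemma:JU}
The counit $JUK\to K$ is a separated equivalence.
\end{lemma}
\begin{proof}
This map lowers the rank of some non-degenerate $m$-simplices from $m-1$ to some $r\le m-2$. Doing so by increasing dimension writes it, in $\Fil$, as a transfinite composite of pushouts of the maps
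\[\tau^i_r\partial\Delta[m]\amalg_{\partial\Delta[m]}\Delta[m]_{m-1}\to\Delta[m]_r.\]
Let $C$ be separated, and fix $\partial O_m\to\tau_rC$. By theorem \ref{theo:pasting}, we must compare the spaces of $m$-cells with the induced boundary in $\tau_rC$ and in $\tau_{m-1}C$. The comparison is a monomorphism, since $\tau_rC\to\tau_{m-1}C$ is one. It is surjective on components, since an $m$-cell of $\tau_{m-1}C$ is homotopic to the unit of its source, which here lies in $\tau_rC$.
\end{proof}

\begin{lemma}\label{lemma:J}
The functor $J$ sends transfinite composites of pushouts of elementary anodyne extensions to separated equivalences.
\end{lemma}
\begin{proof}
It sends a pushout of a horn inclusion to an anodyne map. For a thinness extension, consider
\[\tau^i_{m-2}\Lambda^k[m]\to JT'\to JT''\to\tau^i_{m-2}\Delta^k[m].\]
The first map is a pushout of $\Lambda^k[m]\to\Delta^k[m]$, the last one is a counit as in lemma \ref{lemma:JU}, and the composite is a ranked horn inclusion. So $JT'\to JT''$ is a separated equivalence. A pushout of $T'\to T''$ is either an isomorphism or makes one non-degenerate simplex thin. In the second case, its image under $J$ is a pushout in $\Fil$ of $JT'\to JT''$. Finally, transfinite composites are preserved by $J$ and by the inclusion in $\Fil$.
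\end{proof}

\begin{proof}[Proof of theorem \ref{theo:verity}]
Suppose first that $n=\omega$. The functor $U$ preserves cofibrations. It sends a ranked horn inclusion to a pushout of a horn inclusion, followed, if $r\le m-2$, by a pushout of a thinness extension. By theorem \ref{theo:model}, it is left Quillen. As $UV=id$ and all objects are cofibrant, the derived functor of $V$ is fully faithful. By theorem \ref{theo:main}, it remains to show that its essential image consists of the nerves of separated objects.

Let $Y$ be a complicial set, and write $VY\simeq\N C$. The map $U\Delta[m]\to U\Delta[m]_r$ is a cofibration and an epimorphism. Its pushout along itself is thus a homotopy pushout, and it remains an epimorphism in the $\iun$-category. Hence
\begin{equation}\label{eq:mono}
\Map(O_m,\tau_rC)\to\Map(O_m,C)
\end{equation}
is a monomorphism. As $\Db_m$ is a retract of $O_m$, the object $C$ is separated.

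Conversely, let $X$ be a ranked complicial set with $\R X$ separated. The small object argument gives a map $UX\to Y$ as in lemma \ref{lemma:J}, with $Y$ complicial. The derived unit $X\to VY$ fits in a commutative square with $JUX\to JY=JUVY$ and the two counits. By lemmas \ref{lemma:JU} and \ref{lemma:J}, it is a separated equivalence. Its source and target have separated realizations, so it is a weak equivalence. This proves the case $n=\omega$.

Keep the notation $VY\simeq\N C$. As $U\Delta[m]\to U\Delta[m]_{m-1}$ is a cofibration, an $m$-simplex of $Y$ is thin if and only if its homotopy class lies in the image of \eqref{eq:mono} for $r=m-1$. By theorem \ref{theo:pasting}, this means that
\begin{equation}\label{eq:thin}
\text{the corresponding morphism $O_m\to C$ sends $\at{[m]}$ to a trivial cell.}
\end{equation}
Every $m$-cell of $C$ is the image of $\at{[m]}$ under some morphism. So $Y$ is $n$-complicial if and only if all cells of $C$ of dimension greater than $n$ are trivial. As $C$ is separated, this means that $C$ lies in $\Seg_n$, which gives the general case.
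\end{proof}

\subsection{Saturation and completeness}

\p
Let $\Delta[3]^{eq}$ be the stratified $3$-simplex whose thin faces are $02$, $13$ and those of dimension at least $2$. Let $\Delta[3]^\sharp$ be the maximally stratified one. A complicial set is \emph{saturated} if it has the right lifting property against
\[\Delta[p]\star\Delta[3]^{eq}\star\Delta[q]\to\Delta[p]\star\Delta[3]^{\sharp}\star\Delta[q],\qquad p,q\ge-1 .\]
Saturated $n$-complicial sets are the fibrant objects of a left Bousfield localization of Verity's structure; see \cite{ORmodel} and \cite[section 2.2]{Lou}.

\begin{cor}[Loubaton]\label{cor:sat}
Under the equivalence of theorem \ref{theo:verity}, saturated $n$-complicial sets correspond to complete Segal $\Theta_n$-spaces.
\end{cor}
\begin{proof}
Let $VY\simeq\N C$. We use the description \eqref{eq:thin} of thin simplices.

Suppose that $Y$ is saturated. An $(l+1)$-cell with a left and a right inverse is the middle term of a composable triple whose two binary composites are trivial. By theorem \ref{theo:cone}, this triple is represented by a map $U\Sigma^l\Delta[3]_1\to Y$. Precomposing with the quotient $\Delta[l-1]\star\Delta[3]\to\Sigma^l\Delta[3]$ gives a map $\Delta[l-1]\star\Delta[3]^{eq}\to Y$. By saturation, the cell is trivial. So $C$ is complete.

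Suppose that $C$ is complete, and take a map $\Delta[p]\star\Delta[3]^{eq}\star\Delta[q]\to Y$. For words $\sigma\subset[p]$ and $\sigma'\subset[q]$, and an edge $e$ of $\Delta[3]$, write $(e)$ for the image in $C$ of $\at{\sigma e\sigma'}$. We show by induction on $|\sigma|+|\sigma'|$ that these cells are trivial.

Consider the thin simplex $\sigma012\sigma'$, and let $k$ be the position of its vertex $1$. The side of $d_k$ is trivial, as all faces of its top chain are thin. So the other side is trivial as well. Write it as a composite of whiskered atoms. All factors are trivial, except perhaps those of $d_{k-1}$ and $d_{k+1}$, which give $(12)$ and $(01)$. By lemma \ref{lemma:whiskers}, the lower dimensional whiskers of these two factors have top chains made of faces containing $01$ or $12$. They are trivial by the induction hypothesis. Hence one of the cells given by $d_{k-1}$ and $d_{k+1}$ has a left inverse, and the other has a right inverse.

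Now apply the same decomposition to $\sigma123\sigma'$. The cell $(12)$ was given by $d_{k-1}$, and is now given by $d_{k+1}$. It therefore has both inverses. It follows that $(01)$ and $(23)$ are invertible too, and the three cells are trivial by completeness. A thinness extension on $\sigma013\sigma'$ shows that $(03)$ is trivial.
\end{proof}

\subsection{Separation cannot be dropped}

\begin{theorem}\label{theo:no}
For $1\le n\le\omega$, there is no equivalence between $\Seg_n$ and the $\iun$-category of $n$-complicial sets.
\end{theorem}
\begin{proof}
We compare the functors corepresented by the terminal object $\Db_0$. On presheaves on $\Theta_n$, evaluation at $\Db_0$ preserves colimits and inverts spine inclusions. So $\Map(\Db_0,-)$ preserves colimits on $\Seg_n$.

By theorem \ref{theo:verity}, the other $\iun$-category is that of the separated objects of $\Seg_n$. It contains $\Db_1$, and the pushout of $\Db_0\leftarrow\Db_1\to\Db_0$ in it is $\Db_0$. The functor $\Map(\Db_0,-)$ sends this span to $*\leftarrow S^0\to *$, whose pushout is a circle. So it does not preserve colimits. As this property is invariant under equivalence, the theorem follows.
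\end{proof}

\end{document}
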